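\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{Tm}{Theorem}[section]
\newtheorem{La}[Tm]{Lemma}
\newtheorem{Pn}[Tm]{Proposition}
\theoremstyle{definition}
\newtheorem{Dn}[Tm]{Definition}
\newtheorem{Rk}[Tm]{Remark}
\numberwithin{equation}{section}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\TT}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{The smallest hyperrigid generating sets of Cuntz--Krieger algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Salomon showed that, for a row-finite graph $G$ without isolated vertices, every nondegenerate representation of $\cO(G)$ has the unique extension property with respect to the set $\cE$ of edge partial isometries. For every such graph we compute the least size of a generating subset of $\overline{\rm span}\,\cE$ with this property. In particular, for the Cuntz--Krieger algebra of an irreducible $0$--$1$ matrix, one linear combination of the edges is already hyperrigid.

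We then allow arbitrary elements and arbitrary countable graphs. We show that $\cO(G)$ has a single hyperrigid generator if and only if the character space of its minimal unitization embeds in the circle. In all other cases the minimum is two.
\end{abstract}

\maketitle

\section{Introduction}

Let $G=(V,E,s,r)$ be a nonempty countable directed graph. Its \emph{Cuntz--Krieger algebra} $\cO(G)$ is the universal $C^*$-algebra generated by orthogonal projections $P_v$ ($v\in V$) and partial isometries $S_e$ ($e\in E$) with orthogonal range projections $Q_e=S_eS_e^*$, subject to
\[
S_e^*S_e=P_{s(e)},\qquad Q_e\le P_{r(e)},\qquad P_v=\sum_{r(e)=v}Q_e\ \text{ if }0<|r^{-1}(v)|<\infty;
\]
see \cite{Rae}. The graph is \emph{row-finite} if every $r^{-1}(v)$ is finite. We put $\cE=\{S_e:e\in E\}$ and call $X=\overline{\rm span}\,\cE$ the \emph{edge space}. For a $C^*$-algebra $A$ we write $\tilde A$ for its minimal unitization, so $\tilde A=A$ if $A$ is unital. Representations of $A$ are always extended unitally to $\tilde A$.

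\begin{Dn}\label{def}
Let $\cG$ generate a separable $C^*$-algebra $A$.
\begin{enumerate}[(a)]
\item $\cG$ is \emph{hyperrigid} if, whenever $A\subseteq B(H)$ nondegenerately and $\phi_n$ are unital completely positive (ucp) maps on $B(H)$, the norm convergence $\phi_n(a)\to a$ for $a\in\cG$ implies the same for all $a\in A$.
\item $\cG$ is \emph{nd-hyperrigid} if each nondegenerate representation $\pi$ of $A$ is the only ucp map on $\tilde A$ that agrees with $\pi$ on $\cG$.
\end{enumerate}
\end{Dn}

Arveson \cite[Theorem 2.1]{Arv} proved that the two notions agree for unital $A$. Dor-On and Salomon \cite{DS} showed that the whole Cuntz--Krieger family has these properties exactly when $G$ is row-finite. This was extended to $C^*$-correspondences by Katsoulis and Ramsey \cite{KR} and Kim \cite{Kim}; see also \cite{Bil,DKP}. In all these works the generating set contains the coefficient algebra. Salomon \cite{Sal} asked how small a hyperrigid set can be, and removed the vertex projections: his argument shows that $\cE$ is nd-hyperrigid if $G$ is row-finite and has no isolated vertices. The result is stated there with hyperrigidity in sense (a), but for infinite graphs it holds only in sense (b); see Remark \ref{rk}.

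Both properties depend only on the closed span of $\cG$. We therefore ask for the least cardinality $n(G)$ of an nd-hyperrigid subset of $X$. By \cite{DS} such subsets can exist only for row-finite graphs, and Salomon's theorem gives $n(G)\le|E|$.

Our answer uses the following terms. A \emph{sink} emits no edges and a \emph{source} receives none. Two vertices are \emph{alike} if they are equal or are both sinks. Edges with the same source and alike ranges are \emph{parallel}, and $m(G)\le\aleph_0$ is the supremum of the sizes of the parallel classes. A \emph{leaf} is a source that emits exactly one edge, and two distinct leaves are \emph{twins} if their edges have alike ranges. A loop is \emph{terminal} if its vertex emits no other edge. We prove in Theorem \ref{A} that, for row-finite $G$ without isolated vertices,
\begin{equation}\label{formula}
n(G)=\begin{cases}
\aleph_0&\text{if $\cO(G)$ has no full projection},\\
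2&\text{if it has one, $m(G)=1$, and $G$ has}\\[-2pt]
&\text{\quad twin leaves or two terminal loops},\\
m(G)&\text{otherwise.}
\end{cases}
\end{equation}
Thus a strongly connected row-finite graph without multiple edges needs just one weighted sum of edges, however large the graph is.

We then leave the edge space and drop all hypotheses on $G$. Theorem \ref{B} says that $\cO(G)$ has a single hyperrigid generator, in sense (a), if and only if the character space of its minimal unitization embeds in $\TT$. This covers every graph without terminal loops, and so every Cuntz algebra $\cO_n$, $2\le n\le\infty$.

Two recent results are close to the latter theorem. Curda, Gonzales and Wu \cite{CGW} proved that every $\cO(G)$ is singly generated, without considering hyperrigidity. Scherer \cite{Sch} found a three-dimensional hyperrigid operator system in $M_4(C_r^*(\mathbb F_2))$, and Harris \cite{Har} found one in $M_{n+2}(B)$ for every $B$ generated by $n$ unitaries. From \cite{CGW}, where it is traced to Kirchberg, we take the device of summing partial isometries with orthogonal ranges. As in \cite{Sch,Har}, we pair a diagonal self-adjoint element with off-diagonal partial isometries. Lemma \ref{pencil} lets us do this without a matrix decomposition of the algebra.

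\section{Hyperrigidity and dilations}

A \emph{dilation over} $\cG\subseteq\tilde A$ consists of unital representations $\pi,\rho$ of $\tilde A$ on $H,K$ and an isometry $J:H\to K$ such that $\phi=J^*\rho(\cdot)J$ agrees with $\pi$ on $\cG$. It is \emph{trivial} if $\phi=\pi$. By Stinespring's theorem, a generating set is nd-hyperrigid exactly when all dilations over it with $\pi|_A$ nondegenerate are trivial. Given a dilation, put
\[
\cF=\{a:\phi(a)=\pi(a)\},\qquad
\cM=\{a:\rho(a)J=J\pi(a),\ \rho(a^*)J=J\pi(a^*)\}.
\]
Then $\cM$ is a unital $C^*$-algebra and $\cF\supseteq\cM$ is a closed self-adjoint $\cM$-bimodule. With $|x|^2=x^*x$, we have
\begin{equation}\label{schwarz}
\phi(a^*a)-\pi(a^*a)=|\rho(a)J-J\pi(a)|^2\qquad(a\in\cF).
\end{equation}
So $a\in\cM$ whenever $a,a^*a,aa^*\in\cF$. We will often use that
\begin{equation}\label{norm}
J^*\eta=\xi\ \text{ and }\ \|\eta\|\le\|\xi\|\quad\Longrightarrow\quad\eta=J\xi .
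\end{equation}

\begin{Pn}\label{HR}
Let $A$ be separable with an approximate unit of projections $(q_n)$. A generating set $\cG$ is hyperrigid if and only if all dilations over $\cG$ are trivial. If $A$ is nonunital and $\cG$ is hyperrigid, then no state of $A$ vanishes on $\cG$.
\end{Pn}

\begin{proof}
The unital case is Arveson's theorem, and that theorem applied to $\tilde A$ gives the ``if'' part in general. Let $A\subseteq B(H_0)$ be nonunital and nondegenerate, and let $\cG$ be hyperrigid. If a state $\omega$ of $\tilde A$ vanishes on $\cG$, extend it to $B(H_0)$ and put
\[
\phi_n(x)=q_nxq_n+\omega(x)(1-q_n).
\]
Then $\|\phi_n(a)-a\|\to|\omega(a)|$ for $a\in A$, so $\omega|_A=0$. This proves the last assertion, and shows that dilations with $\pi|_A=0$ are trivial. If $\pi|_A$ is nondegenerate, extend $a\oplus\pi(a)\mapsto a\oplus\phi(a)$ to a ucp map on $B(H_0\oplus H)$. Hyperrigidity, applied to the constant sequence, gives $\phi=\pi$. Finally, the identity $\rho(a)J=J\pi(a)$ can be checked separately on the zero and nondegenerate parts of $\pi$.
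\end{proof}

\begin{Rk}\label{rk}
Let $\gamma$ be the automorphism of $\cO(G)$ with $\gamma(P_v)=P_v$ and $\gamma(S_e)=-S_e$. Every $\gamma$-invariant state vanishes on $X$. So if $V$ is infinite, no subset of $X$ is hyperrigid in sense (a), and \cite[Theorem 4.6]{Sal} must be read in sense (b). The passage between the two senses in \cite{Sal} relies on Lemma 2.7(ii) there. Dessi, Kakariadis and Paraskevas \cite{DKP} found a gap in its proof and left open whether it holds for nonunital algebras. The maps $\phi_n$ above show that it does not.
\end{Rk}

The next lemma is an elementary case of Putnam's theorem on ranges of normal operators \cite{Put}.

\begin{La}\label{putnam}
Let $N\in B(H)$ be self-adjoint or unitary. If an operator $D$ satisfies $\|D\xi\|\le C\|(N-\lambda)\xi\|$ for all $\xi\in H$ and $\lambda\in\sigma(N)$, then $D=0$.
\end{La}

\begin{proof}
Split $\sigma(N)$ into $n$ Borel sets of diameter $O(1/n)$, with spectral projections $E_j$. Then $\|DD^*\|\le\sum_j\|DE_j\|^2=O(1/n)$.
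\end{proof}

\begin{La}\label{gen}
Let $\pi$ be the universal representation of a unital $C^*$-algebra $B$, and let $T,b\in B$. If every unitary commuting with $\pi(T)$ commutes with $\pi(b)$, then $b\in C^*(1,T)$. In particular, $B=C^*(1,T)$ if all dilations over $\{T\}$ are trivial.
\end{La}

\begin{proof}
By the bicommutant theorem $b$ lies in the weak closure of $C^*(1,T)$, which is its norm closure. For the last claim take $\rho=\pi$ and let $J$ be the unitary.
\end{proof}

\section{Hyperrigid subsets of the edge space}\label{edge}

In this section and the next, $G$ is row-finite without isolated vertices, $A=\cO(G)$, and $\pi|_A$ is nondegenerate in every dilation. We write $H_v=\pi(P_v)H$ and $K_v=\rho(P_v)K$, and $P_F=\sum_{v\in F}P_v$ for finite $F\subseteq V$.

Let $V^+$ be the one-point compactification of the set of non-sinks. Put $r^+(e)=\infty$ if $r(e)$ is a sink, and $r^+(e)=r(e)$ otherwise. We regard $f\in C(V^+)$ as the element $f(\infty)+\sum_v(f(v)-f(\infty))P_v$ of $\tilde A$. Then $fS_e=f(r^+(e))S_e$ and $S_ef=f(s(e))S_e$, so $X$ is a $C(V^+)$-bimodule. Also $X^*X\subseteq C(V^+)$.

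For $F\subseteq V$, let $\bar F\supseteq F$ be the set of vertices from which $F$ can be reached. Call $F$ \emph{full} if $V$ is obtained from $\bar F$ by repeatedly adding non-sources all of whose in-neighbours are already present. In that case $\bar F$ contains all sources and all cycles. The gauge-invariant ideals of $A$ correspond to the saturated hereditary sets of vertices \cite[Theorem 4.1]{BPRS}, so a finite set $F$ is full exactly when $P_F$ is a full projection. Since the $P_F$ form an approximate unit, $A$ has a full projection if and only if some finite set is full.

\subsection{Fixed vertices}
Given a dilation, call $v\in V$ \emph{fixed} if $JH_v\subseteq K_v$, and call a real $f\in C(V^+)$ \emph{admissible} if $\phi(f)\ge\pi(f)$. By \eqref{schwarz}, $x^*x$ is admissible for $x\in X\cap\cF$. If $u$ is fixed, then $\rho(P_u)\ge J\pi(P_u)J^*$, so $x^*P_ux$ is admissible too.

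\begin{La}\label{fixed}
Consider a dilation over $\cG\subseteq X$.
\begin{enumerate}[(a)]
\item If an admissible $f$ attains its maximum only at $v\ne\infty$, then $v$ is fixed.
\end{enumerate}
Suppose further that $\cG$ generates $X$ as a closed $C(V^+)$-bimodule, and that some admissible function $c$ is injective.
\begin{enumerate}
\item[(b)] If $\xi\in H_v$ and $J\xi\in K_v$, then $\rho(x)J\xi=J\pi(x)\xi$ for all $x\in XP_v$. Hence a non-source whose in-neighbours are all fixed is fixed.
\item[(c)] If some full set $F$ has all of $\bar F$ fixed, the dilation is trivial.
\end{enumerate}
\end{La}

\begin{proof}
(a) For a unit vector $\xi\in H_v$ we have $\langle\rho(f)J\xi,J\xi\rangle\ge\max f$, and $\max f-f$ dominates a positive multiple of $1-P_v$.

(b) Let $X_0$ be the closed space of all $x\in XP_v$ with $\rho(x)J\xi=J\pi(x)\xi$. For $x\in XP_v$, the element $x^*x$ is a multiple of $P_v$, so $\|\rho(x)J\xi\|=\|\pi(x)\xi\|$. By \eqref{norm}, $x\in X_0$ as soon as $J^*\rho(x)J\xi=\pi(x)\xi$. In particular $\cG P_v\subseteq X_0$. Let $x\in X_0$ and $\eta=\pi(x)\xi$. As $x^*cx$ is also a multiple of $P_v$,
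\[
\langle(\phi(c)-\pi(c))\eta,\eta\rangle=\langle\rho(x^*cx)J\xi,J\xi\rangle-\langle\pi(x^*cx)\xi,\xi\rangle=0 .
\]
By positivity $\phi(c)\eta=\pi(c)\eta$, which gives $cx\in X_0$. Since $1$ and $c$ generate $C(V^+)$, we get $X_0=XP_v$. The last claim follows from $H_u=\sum_{r(e)=u}\pi(S_e)H_{s(e)}$.

(c) By (b) all vertices are fixed. As $H=\bigoplus_vH_v$, we get $\rho(P_v)J=J\pi(P_v)$, and then $\rho(S_e)J=J\pi(S_e)$. For $u=r(e)$, multiply
\[
\rho(P_u)J=\sum_{r(f)=u}\rho(S_f)J\pi(S_f^*)
\]
on the left by $\rho(S_e^*)$ to obtain $\rho(S_e^*)J=J\pi(S_e^*)$.
\end{proof}

Let $T_i=\sum_ew_{e,i}S_e\in X$ for $1\le i\le n$, and put $w_e=(w_{e,i})_i\in\mathbb C^n$. The closed bimodule generated by the $T_i$ contains their components along each parallel class. So the hypotheses of (b) hold for $\cG=\{T_1,\dots,T_n\}$ if
\begin{equation}\label{generic}
\begin{gathered}
\text{the $w_e$ are linearly independent on each parallel class,}\\
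\text{and }c=\textstyle\sum_iT_i^*T_i\text{ is injective on }V^+.
\end{gathered}
\end{equation}
In this case $C^*(\cG)$ contains $P_v$ for every non-sink $v$, hence contains $X$, and so equals $A$.

\subsection{Lower bounds}

\begin{Pn}\label{lower}
Let $\cG\subseteq X$ be finite and nd-hyperrigid. Then $|\cG|\ge m(G)$ and $A$ has a full projection. If $|\cG|=1$, then $G$ has no twin leaves and at most one terminal loop.
\end{Pn}

\begin{proof}
Let $C$ be a finite set of more than $|\cG|$ parallel edges. Some nontrivial unitary of the Hilbert space ${\rm span}\{S_e:e\in C\}$ fixes the $C$-component of every element of $\cG$. Apply it to these $S_e$, and redefine the projections of sinks by the Cuntz--Krieger relation. This gives a new Cuntz--Krieger family, and so a nontrivial endomorphism of $A$ fixing $\cG$. Thus $\cG$ does not generate $A$, a contradiction.

Let $h_1,\dots,h_k$ be a self-adjoint basis of ${\rm span}(\cG\cup\cG^*)$. As $\omega$ runs over the states of $\tilde A$, the vectors $(\omega(h_j))_j$ form a convex set that spans $\mathbb R^k$ and is symmetric, by Remark \ref{rk}. So there are $\eps>0$ and states $\omega_j^\pm$ with $\omega_j^\pm(h_i)=\pm\eps\delta_{ij}$. Let $\omega_0$ be a faithful $\gamma$-invariant state. If no $P_F$ is full, take $F\neq\emptyset$ so large that $\|h_j(1-P_F)\|\le\eps/(k+1)$ for all $j$, and take a nonzero nondegenerate $\pi$ with $\pi(P_F)=0$. Then
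\[
\phi(a)=\frac{\omega_0(a)}{k+1}+\sum_{j}\sum_{\pm}\omega_j^\pm(a)\Big(\frac1{2(k+1)}\pm\frac{\pi(h_j)}{2\eps}\Big)
\]
is ucp and agrees with $\pi$ on $\cG$. But $\phi(P_F)\ne0$, a contradiction.

Now let $\cG=\{T\}$ with $T=\sum w_eS_e$. A terminal loop $e$ gives characters $\chi_{e,\zeta}$ ($\zeta\in\TT$) that send $P_{s(e)}$ to $1$, $S_e$ to $\zeta$, and the other generators to $0$. If $e\ne e'$ are terminal loops with $|w_e|\le|w_{e'}|$, then $\chi_{e,1}$ agrees at $T$ with an average of the $\chi_{e',\zeta}$. This is impossible.

Finally, let $p,p'$ be twin leaves with edges $e,e'$, where $w_e=\lambda w_{e'}$ and $|\lambda|\le1$. Let $\pi_p$ be the representation on the $\ell^2$-space of paths starting at $p$, given by $\pi_p(S_f)\delta_\mu=\delta_{f\mu}$. Define a contraction by $C\delta_p=\lambda\delta_{p'}$ and $C\delta_{\mu e}=\delta_{\mu e'}$. The ucp map
\[
a\mapsto C^*\pi_{p'}(a)C+\langle\pi_{p'}(a)\delta_{p'},\delta_{p'}\rangle(1-C^*C)
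\]
agrees with $\pi_p$ at $T$. It annihilates $P_p$, whereas $\pi_p$ does not.
\end{proof}

\subsection{Two or more elements}

\begin{Pn}\label{two}
The set $\cE$ is nd-hyperrigid. If $A$ has a full projection, then $n(G)\le\max\{2,m(G)\}$.
\end{Pn}

\begin{proof}
The first claim is Salomon's. It also follows from Lemma \ref{fixed}, because every $P_{s(e)}=S_e^*S_e$ is admissible for dilations over $\cE$.

Assume now that $n=\max\{2,m(G)\}$ is finite, and let $F$ be finite and full. Replacing sinks by their in-neighbours, we may assume that $F$ contains no sinks. For $v\in F$ choose any edge $e_v$ emitted by $v$. For $v\in\bar F\setminus F$, let $e_v$ begin a shortest path from $v$ to $F$. The map $v\mapsto r^+(e_v)$ is finite-to-one. So we can choose numbers $0<\beta_u\le1$ ($u\in V^+$) with $\sum_v\beta_{r^+(e_v)}<\infty$ and $\beta_{r^+(e_v)}=1$ for $v\in F$.

Choose pairwise non-proportional unit vectors $\lambda_v\in\mathbb C^n$ for $v\in\bar F$. Put $w_{e_v}=\beta_{r^+(e_v)}\lambda_v$, and $w_e=0$ for the other edges. Let
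\[
x_v=\sum_e\langle w_e,\lambda_v\rangle S_e\in{\rm span}\{T_1,\dots,T_n\}.
\]
For $v\in F$, the function $x_v^*x_v$ attains its maximum only at $v$. For $v\in\bar F\setminus F$, the same is true of $x_v^*P_{r(e_v)}x_v$.

These properties survive small perturbations of the $w_e$. Indeed, the first kind consists of finitely many conditions that are open in norm. Those of the second kind fall into finite groups, one for each vertex $u$, involving only the finitely many edges that end at $u$. Treating the edges emitted by one vertex at a time, we can therefore arrange \eqref{generic} as well. In any dilation over the $T_i$, Lemma \ref{fixed}(a) shows that $F$ is fixed, and then that $\bar F$ is fixed, by induction on the distance to $F$. Now apply Lemma \ref{fixed}(c).
\end{proof}

\section{A single weighted sum of edges}

A \emph{weight} is a nonnegative $a\in\ell^1(E)$. It determines $T=\sum_ea_e^{1/2}S_e\in X$ and, for $g\in C(V^+)$, the functions
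\[
Lg=T^*gT,\qquad (Lg)(v)=\sum_{s(e)=v}a_e\,g(r^+(e)),\qquad c=L1 .
\]
We define \emph{tests} recursively. The constant $1$ is a test. If $g$ is a test and $\eps,\kappa\ge0$, then so are $g+\eps$ and $(\alpha-\kappa Lg)^{-1}$, the latter being defined when $\alpha>\kappa\max Lg$. We regard a test as a formula with fixed constants. It thus gives a strictly positive element of $C(V^+)$ that depends continuously on the weight, on an open set of weights.

\begin{La}\label{test}
For every test $g$, the function $Lg$ is admissible for all dilations over $\{T\}$.
\end{La}

\begin{proof}
This holds for $g=1$, and $L(g+\eps)=Lg+\eps c$. If $Lg$ is admissible and $h=\alpha-\kappa Lg$, then $\phi(h)\le\pi(h)$. Apply $\phi$ to the positive matrix $\left(\begin{smallmatrix}h&T\\T^*&T^*h^{-1}T\end{smallmatrix}\right)$ and replace $\phi(h)$ by $\pi(h)$. The Schur complement gives $\phi(T^*h^{-1}T)\ge\pi(T^*h^{-1}T)$.
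\end{proof}

Call $v$ a \emph{peak} if $Lg$ attains its maximum only at $v$ for some test $g$. Peaks are fixed, and being a peak is an open condition on the weight. Of two vertices that each emit only one edge, to a common range, at most one can be a peak. To handle such vertices we estimate
\[
\ell(v)=\|(1-\rho(P_v))J\pi(P_v)\|,\qquad \ell(e)=\|(1-\rho(P_{r(e)}))J\pi(S_e)\| .
\]

\begin{La}\label{leak}
Let $F$ be a finite set of vertices, each emitting exactly one edge, with these edges ending at a common vertex $u$. Let $v\in F$ emit $e$, with $a_e>0$.
\begin{enumerate}[(a)]
\item In every dilation over $\{T\}$ we have $\ell(e)\le2(\|c\|/a_e)^{1/2}\ell(v)$.
\item Suppose that $Lg$ attains its maximum exactly on $F$ for some test $g$. Given $\eps>0$, the inequality $\ell(e)\le\eps\ell(v)$ holds in all dilations, for all weights sufficiently close to $a$.
\end{enumerate}
\end{La}

\begin{proof}
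Let $\xi\in H_v$ be a unit vector and $\eta=(1-\rho(P_F))J\xi$. If $c$ oscillates by at most $\tau$ on $F$, then \eqref{schwarz} gives
\[
\|\rho(T)J\xi-J\pi(T)\xi\|^2=\langle(\rho(c)-c(v))J\xi,J\xi\rangle\le\tau\ell(v)^2+\|c\|\,\|\eta\|^2 .
\]
Since $\rho(T)(J\xi-\eta)\in K_u$ and $\pi(T)\xi=a_e^{1/2}\pi(S_e)\xi$, it follows that
\[
a_e^{1/2}\|(1-\rho(P_u))J\pi(S_e)\xi\|\le\tau^{1/2}\ell(v)+2\|c\|^{1/2}\|\eta\| .
\]
Taking $F=\{v\}$ proves (a). In (b), $f=Lg$ is constant on $F$ at the weight $a$, and hence so is $c$. At nearby weights both oscillate on $F$ by an arbitrarily small $\tau$, while $f\le f(v)-\theta$ off $F$ for a fixed $\theta>0$. Admissibility gives
\[
0\le\langle(\rho(f)-f(v))J\xi,J\xi\rangle\le\tau\ell(v)^2-\theta\|\eta\|^2,
\]
and (b) follows.
\end{proof}

\begin{Pn}\label{one}
Suppose that $A$ has a full projection, that $m(G)=1$, and that $G$ has no twin leaves and at most one terminal loop. Then $n(G)=1$.
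\end{Pn}

\begin{proof}
Call a vertex \emph{branching} if it emits at least two edges. Components are strongly connected components. The terminal loop, if present, is $e_0$, at the vertex $v_0$.

\smallskip
\emph{Step 1: a forest.} There is a finite full set $Z$, with no path between distinct members, each member of which is of one of these types:
\begin{enumerate}
\item[(I)] it is $v_0$, or it is neither a source nor on a cycle;
\item[(II)] it emits exactly one edge and lies on a cycle of length at least two;
\item[(III)] its component has at least two vertices, all of them branching.
\end{enumerate}
To see this, take a finite full set and discard, one at a time, members that have a path to another member. A member whose component has several vertices can be moved within it to become of type II or III. Any other member not of type I emits an edge that is not a loop; replace it by the range of that edge. The new vertex has no path to the old full set, so it lies on no cycle and is of type I. Finally, discard members again. Note that $v_0\in Z$.

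Put $U=\bar Z\setminus Z$, and let the \emph{level} of $v\in U$ be its distance to $Z$. Each level is finite. For $v\in U$ choose a \emph{main edge} $e_v$ that begins a shortest path from $v$ to $Z$. For $z$ of type III, choose a main edge $e_z$ from $z$ to another vertex of its component. For each branching $v$ with a main edge, choose a second edge $e_v'$ emitted by $v$. Since $m(G)=1$, we have $r^+(e_v')\ne r^+(e_v)$. Let $Z^+$ be the image of $Z$ in $V^+$. The finite sets
\[
F_u=\{v\in U:r^+(e_v)=u\}\qquad(u\in Z^+\cup U)
\]
partition $U$, and each contains at most one leaf.

\smallskip
\emph{Step 2: the initial weight.} Give the main edges of the vertices of level $k$ the weight $\beta_k>0$, where $\beta_1=1$. Put $a_{e_0}=16/25$; this will never change. If $z$ is of type III and $u=r(e_z)$ has level $k$, put
\[
a_{e_z}=\beta_{k+1}(1-y_z^2),\qquad a_{e_z'}=\beta_{k+1}(y_z+y_z^2),\qquad 0<y_z<\beta_{k+1}/4 .
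\]
Every other non-sink outside $U$ gives a positive weight to one of its edges. All remaining weights are zero. Choose first the $\beta_k$ ($k\ge2$), and then the other parameters, small and generic enough that:
\begin{enumerate}
\item[(W1)] the main edges of level one have weights within $1/100$ of $1$, and all other edges except $e_0$ have total weight less than $1/100$;
\item[(W2)] for each $k\geq1$, the non-main edges ending at level $k$ have total weight less than $\beta_{k+1}/2$;
\item[(W3)] at each point of $Z^+$, the function $c$ takes a value that it takes nowhere else.
\end{enumerate}
For $z,u,k$ as above, $T^*P_uT+2y_zc$ equals $\beta_{k+1}(1+2y_z+y_z^2)$ at $z$ and $\beta_{k+1}(1+2y_z)$ on $F_u$. Elsewhere it is less than $\beta_{k+1}$. Hence:
\begin{enumerate}
\item[(W4)] $a_{e_z}<\beta_{k+1}$, and $T^*P_uT+2y_zc$ attains its maximum only at $z$.
\end{enumerate}
By Lemma \ref{leak}(a) there is also a constant $C$ such that, near this weight:
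\begin{enumerate}
\item[(W5)] $\ell(e)\le C\ell(z)$ whenever $z$ is of type II and emits $e$.
\end{enumerate}
Fix numbers $\eps_v>0$ ($v\in U$) whose sum $\eps_*$ satisfies $(1+C|Z|)\eps_*<1$.

We now make a sequence of changes. Each alters finitely many weights and can be taken arbitrarily small, so (W1), (W2), (W4) and (W5) are retained at every stage. Condition (W3) is needed only for the first change.

Say that $u$ is \emph{ready} if either $F_u=\emptyset$ or the following hold. The vertices of $F_u$ have equal weights on their main edges and weight zero on their other edges. Moreover, there is a test $g$ such that $Lg$ attains its maximum exactly on $F_u$, and $g(r^+(e_v'))\ne g(u)$ for all branching $v\in F_u$. Readiness survives small changes to edges not emitted by $F_u$.

\smallskip
\emph{Step 3: making $Z^+$ ready.} Let $g=(2-c)^{-1}$. The numbers $\theta_z=g(z)$, $z\in Z^+$, are distinct by (W3). For small $\delta>0$, change the main weights in each $F_z$ to $1-\delta\theta_z^2$. The function $c+2\delta\theta_zLg$ is a positive multiple of $L(g+1/(2\delta\theta_z))$. On $F_{z'}$ it equals
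\[
1+\delta\big(\theta_z^2-(\theta_{z'}-\theta_z)^2\big)+O(\delta^2),
\]
and off level one it is at most $16/25+O(\delta)$. Together with (W3), this shows that every $z\in Z^+$ is ready.

\smallskip
\emph{Step 4: splitting $F_u$.} Suppose that $u$ is ready, with test $g$, and that $F_u\ne\emptyset$ has level $k$ and main weight $b$. Suppose also that the edges emitted by the sets $F_v$, $v\in F_u$, still have their initial weights. Let $F'$ be the set of non-branching vertices of $F_u$. We will arrange that:
\begin{itemize}
\item every branching vertex and every leaf in $F_u$ is a peak;
\item if $u\ne\infty$, then $\ell(e_v)\le\eps_v\ell(v)$ for $v\in F'$, throughout a neighbourhood of the new weight;
\item every $v\in F_u$ is ready.
\end{itemize}

For $\eps$ in a small interval $[0,\eps_0]$, the function $L(g+\eps)$ still attains its maximum exactly on $F_u$. The corresponding numbers $\lambda=1/(g(u)+\eps)$ fill an interval; fix an interior point $\lambda_0$. For branching $v\in F_u$, let $d_v=g(r^+(e_v'))-g(u)\ne0$. Choose distinct points $\lambda_v$ of the interval such that $y_v=2(\lambda_v-\lambda_0)/d_v>0$, and set
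\[
a_{e_v'}=\delta y_v,\qquad a_{e_v}=b-\delta y_v-\delta(\lambda_v^2-\lambda_0^2).
\]
For $v\in F'$ change nothing and put $\lambda_v=\lambda_0$. At the new weight, as $\delta\to0$,
\[
\frac{L(g+\eps)(v)}{g(u)+\eps}=b+\delta\big((\lambda-\lambda_0)^2-(\lambda-\lambda_v)^2\big)+o(\delta)\qquad(v\in F_u).
\]
Fix a small $\delta$. Taking $\lambda=\lambda_v$ shows that each branching $v\in F_u$ is a peak. Taking $\lambda=\lambda_0$ gives a test $g'$ such that $f=Lg'$ attains its maximum exactly on $F'$, if $F'\ne\emptyset$. Lemma \ref{leak}(b) now yields the second requirement, provided later changes are small.

Each branching $v\in F_u$ is ready. Indeed, let $f_v$ be a function exhibiting $v$ as a peak. The tests $(1+\kappa(\max f_v-f_v))^{-1}$ converge uniformly to $P_v$ as $\kappa\to\infty$. By (W2) and (W4), $T^*P_vT$ attains its maximum exactly on $F_v$, if this set is nonempty.

It remains to treat $F'\neq\emptyset$. Choose $\theta>0$ with $f<(1-2\theta)\max f$ off $F'$. Choose distinct $t_v\in[0,1]$ ($v\in F'$) with minimum $0$, attained at the leaf if there is one. Take $R$ large, and then a new $\delta>0$ small. For each $v\in F'$, multiply $a_{e_v}$ by $1-\delta t_v$ and multiply the main weights in $F_v$ by $1-\delta(R-t_v)^2$. At the new weight, $f(v)=(1-\delta t_v)\max f$ on $F'$, and $f\le(1-\theta)\max f$ off $F'$. So the leaf is a peak. For $v\in F'$ consider the test
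\[
g_v=\big(1+2(R-t_v)(1-f/\max f)\big)^{-1}\le1 .
\]
It takes the value $g_v(v)$ only at $v$. For $v'\in F'$, the value of $Lg_v$ on $F_{v'}$ is
\[
\beta_{k+1}\Big(1-\delta\big(R^2-t_v^2+(t_{v'}-t_v)^2\big)+o(\delta)\Big).
\]
The main edges of type III vertices end at branching vertices. So, by (W2), at all other points
\[
Lg_v\le\beta_{k+1}/2+\|c\|/(2\theta(R-1)).
\]
Hence $v$ is ready.

\smallskip
\emph{Step 5: the limit.} Split the sets $F_u$ in order of increasing level. In between, make further small changes, only to edges other than $e_0$ that are emitted by vertices outside $U$ or in sets already split. Use these changes to ensure that each edge acquires a positive weight, and each pair of points of $V^+$ acquires different values of $c$, at some finite stage.

After each change, fix a closed ball of $\ell^1(E)$ around the current weight. Choose it inside the previous ball, with radii tending to zero, so that (W1), (W4), (W5) and all the peaks, estimates, positive weights and separations obtained so far persist on it. Confine later changes to its interior. The limit weight has all these properties, and $T$ satisfies \eqref{generic}.

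\smallskip
\emph{Step 6: all dilations are trivial.} Let $W$ be $\bar Z$ with the type I vertices removed. It contains no sinks, and every edge ending in $W$ starts in $W$. All sources in $W$ and all branching vertices of $U$ are peaks, hence fixed. By (W4) the type III vertices are then fixed as well. So $\ell(e)=0$ whenever $s(e)\in W$ is branching, by Lemma \ref{fixed}(b).

Put $\Lambda=\sup_{u\in W}\ell(u)$. For a non-source $u$ we have $\ell(u)\le\sum_{r(e)=u}\ell(e)$. A type II vertex $z$ receives edges only from $U$, so $\ell(z)\le\eps_*\Lambda$. By (W5) it follows that $\ell(u)\le(1+C|Z|)\eps_*\Lambda$ for every $u\in W$. Thus $\Lambda=0$, and all of $W$ is fixed. By Lemma \ref{fixed}(b), so are the type I vertices other than $v_0$.

Finally consider $v_0$. Let $H_0\subseteq H_{v_0}$ be the unitary part of the isometry $\pi(S_{e_0})|_{H_{v_0}}$, and let $N=\pi(S_{e_0})|_{H_0}$. The space $H_{v_0}\ominus H_0$ is spanned by the spaces $\pi(S_{e_0}^jS_e)H_{s(e)}$ with $s(e)\in W$. So $J$ maps it into $K_{v_0}$, by Lemma \ref{fixed}(b). Let $g$ equal $1/4$ on level one and $4/5$ elsewhere. For $\zeta\in\TT$, positivity of $|g^{1/2}-\zeta g^{-1/2}T|^2$ and (W1) give
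\[
2\re(\zeta T)\le g+L(1/g)\le\tfrac85-\tfrac1{25}(1-P_{v_0}).
\]
As $\pi(T)=\frac45N$ on $H_0$, applying $\phi$ yields
\[
\tfrac1{25}\|(1-\rho(P_{v_0}))J\xi\|^2\le\tfrac45\|(N-\bar\zeta)\xi\|^2\qquad(\xi\in H_0).
\]
By Lemma \ref{putnam}, $JH_0\subseteq K_{v_0}$. So all of $\bar Z$ is fixed, and Lemma \ref{fixed}(c) completes the proof.
\end{proof}

Propositions \ref{lower}, \ref{two} and \ref{one} together give our first main result.

\begin{Tm}\label{A}
Let $G$ be a row-finite graph without isolated vertices. The least cardinality of an nd-hyperrigid generating subset of $\overline{\rm span}\,\cE$ is given by \eqref{formula}. If $G$ is finite, this is also the least cardinality of a hyperrigid subset.
\end{Tm}

\section{Single hyperrigid generators}

From now on $G$ is any countable graph and $A=\cO(G)$. Dilations are no longer assumed to be nondegenerate.

\subsection{Graphs without terminal loops}
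Korovkin's argument uses the positivity of $(h-\lambda)^2$. Inserting a positive element between the two factors makes room for one more generator.

\begin{La}\label{pencil}
Let $h,y$ be self-adjoint elements of a unital $C^*$-algebra $B$, with $y$ in the norm closure of $\{hx-xh:x\in B\}$. If all dilations over $\{h,h^2,y\}$ are trivial, then there is $T\in B$ such that all dilations over $\{T\}$ are trivial.
\end{La}

\begin{proof}
We may assume $\|y\|<1$. Put
\[
\Gamma=1+y,\qquad T=\Gamma^{-1/2}(h\Gamma+\Gamma h+ih\Gamma h)\Gamma^{-1/2}.
\]
Given a dilation over $\{T\}$, let $W=\rho(\Gamma^{-1/2})J\pi(\Gamma^{1/2})$. Then $W^*\rho(x)W=\pi(x)$ for $x=\Gamma$, $h\Gamma+\Gamma h$ and $h\Gamma h$. The same therefore holds for $x=(h-\lambda)\Gamma(h-\lambda)$, $\lambda\in\mathbb R$. Since $\Gamma$ is invertible, there is a constant $C$, independent of $\lambda$, with $\|\rho(h-\lambda)W\xi\|\le C\|\pi(h-\lambda)\xi\|$. Lemma \ref{putnam} now applies to
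\[
D=\rho(h)W-W\pi(h)=\rho(h-\lambda)W-W\pi(h-\lambda),
\]
and gives $\rho(h)W=W\pi(h)$.

Consequently $W^*W-1=\pi(y)-W^*\rho(y)W$ commutes with $\pi(h)$ and is also a norm limit of commutators with $\pi(h)$. The contractions
\[
x\mapsto\frac1R\int_0^Re^{it\pi(h)}xe^{-it\pi(h)}\,dt
\]
fix this operator, and on each such commutator they tend to zero as $R\to\infty$. So $W^*W=1$ and $W^*\rho(y)W=\pi(y)$. Thus $(\pi,\rho,W)$ is a dilation over $\{h,h^2,y\}$. It is trivial, so $W$ intertwines $\pi$ and $\rho$, and $J=W$.
\end{proof}

If $p,q$ are orthogonal projections in $C^*(h)$, then $hp$ and $hq$ have disjoint spectra in their corners. By the Sylvester--Rosenblum theorem, every element of $pBq$ is then of the form $hx-xh$.

We also use a standard device. Given countably many orthogonal projections $p_j$ and self-adjoint $k_j\in p_jAp_j$, rescale and translate $k_j$ within its corner to get $k_j'$ with spectrum in $[1,2]$. Then $\sum_j4^{-j}k_j'$ generates the same $C^*$-algebra as all the $p_j$ and $k_j$. We say that it \emph{encodes} the pairs $(p_j,k_j)$.

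\begin{Pn}\label{noloop}
If $G$ has no terminal loop, there is $T\in\tilde A$ such that all dilations over $\{T\}$ are trivial.
\end{Pn}

\begin{proof}
Call a vertex $v$ \emph{rich} if its component contains a cycle but is not a single cycle. Then there are two distinct first-return paths at $v$, so $P_vAP_v$ contains isometries $t_1,t_2,\dots$ with orthogonal ranges. This corner is generated by three self-adjoint elements $b_1,b_2,b_3$. Indeed, take the real and imaginary parts of $\sum2^{-j}t_j$, and an element encoding $(t_jt_j^*,t_jk_jt_j^*)$, where $(k_j)$ is dense among the self-adjoint elements of the corner. Let $h_v$ encode $(t_jt_j^*,t_jb_jt_j^*)_{j\le3}$, and put $p_v=\sum_{j\le3}t_jt_j^*$.

In each component that is a single cycle of length one or two, choose a vertex $v$. Let $f$ be the edge of the cycle that ends at $v$, and let $e$ be an edge emitted by $v$ that is not a loop. For length two, take $e$ to be the other edge of the cycle. For length one, $e$ exists because the loop is not terminal. Let $C=S_f$ for length one and $C=S_fS_e$ for length two. Put
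\[
k_f=\re(CQ_f)\in Q_fAQ_f,\qquad k_e=S_e(\im C)S_e^*\in Q_eAQ_e .
\]
No edge is used twice. Put $k_e=0$ for all other edges. For $v$ not rich, let $h_v$ encode $(Q_e,k_e)_{r(e)=v}$. Finally, let $h$ encode $(P_v,h_v)_{v\in V}$.

Let $y=\sum_j2^{-j}(x_j+x_j^*)$, where $(x_j)$ lists the following elements:
\begin{enumerate}
\item $t_1t_2^*$, $t_2t_3^*$ and $t_1(P_v-p_v)$, for each rich $v$;
\item $S_e$, for each edge $e$ such that no edge leads from $r(e)$ to $s(e)$;
\item $S_e$ for one edge $e$ between each pair of distinct rich vertices that are joined in both directions;
\item $S_e$ and $S_f(P_{r(e)}-Q_e)$, for each component that is a cycle of length two.
\end{enumerate}
Each $x_j$ lies in $pAq$ for some orthogonal projections $p,q\in C^*(h)$. By Lemma \ref{pencil}, it suffices to show that every dilation over $\{h,h^2,y\}$ is trivial.

We have $C^*(h)\subseteq\cM$ and $y\in\cF$. Let $v$ be rich. Cutting $y$ by projections of $C^*(h)$ shows that the three elements in (1) lie in $\cF$. The first two have initial and final projections in $\cM$, so they lie in $\cM$. Hence $p_vAp_v\subseteq\cM$. The same reasoning now applies to the third. So $t_1=t_1p_v+t_1(P_v-p_v)\in\cM$, and
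\[
P_vAP_v=t_1^*(p_vAp_v)t_1\subseteq\cM.
\]
It follows that $Q_e,k_e\in\cM$ for every edge $e$.

If $S_e$ is listed in (2), (3) or (4), then $Q_eyP_{s(e)}$ is a nonzero multiple of $S_e$, so $S_e\in\cM$. Any other edge between rich vertices is a loop, or joins the same two vertices as an edge listed in (3). As $\cM$ contains the corners at those vertices, it contains these partial isometries too.

Only the edges $f$ of the short cycles remain. For such a cycle, $\im C=S_e^*k_eS_e\in\cM$, and so
\[
C=k_f+iQ_f(\im C)Q_f+2i(\im C)(P_v-Q_f)\in\cM .
\]
For length one we are done. For length two, $S_fQ_e=CS_e^*\in\cM$, while $S_f(P_{r(e)}-Q_e)$ is a multiple of $P_vy(P_{r(e)}-Q_e)\in\cF$. So $S_f\in\cF$, and hence $S_f\in\cM$.
\end{proof}

\subsection{Graphs with one terminal loop}
Here the characters fill the whole boundary of the numerical range of any hyperrigid generator. We will control them by the numerical radius, and the other representations by the norm.

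Assume that $V$ is finite, that there is exactly one terminal loop $e_0$, at $v_0$, and that every sink receives a finite nonzero number of edges. Put
\begin{gather*}
S=S_{e_0},\qquad R_j=S^j(P_{v_0}-SS^*)S^{*j},\\
p=1-S^2S^{*2},\qquad S'=S(1-p).
\end{gather*}
Then $p=1-P_{v_0}+R_0+R_1$, $S'^*S'=1-p$ and $S'S'^*=1-p-R_2$.

\begin{La}\label{corner}
There is a partial isometry $t\in pAp$ with the following properties, where $d=t^*t$ and $d'=tt^*$:
\begin{enumerate}[(a)]
\item $dd'=0$ and $R_1\le d'$;
\item $p-d-d'=\sum_{j=1}^kz_j$ for orthogonal projections $z_j=w_jw_j^*$ with $w_j^*w_j\le d'$;
\item $dAd$ is generated by three self-adjoint elements.
\end{enumerate}
\end{La}

\begin{proof}
Let $G^\circ$ be $G$ with the sinks deleted. Let $U$ consist of one vertex from each component of $G^\circ$ that has no exit in $G^\circ$; then $v_0\in U$. Put $t_{v_0}=SR_0$. If $v\in U\setminus\{v_0\}$ emits an edge $f$ of $G$ that is not a loop, then $r(f)\notin U$, and we put $t_v=S_f$. Otherwise $v$ emits two loops $e,f$, and we put $t_v=S_fS_e^*$. Then $t=\sum_vt_v$ satisfies (a), and $d$ is equivalent to
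\[
q=R_0+\sum_{v\in U\setminus\{v_0\}}P_v .
\]

Choose shortest paths $\tau_w$ from the vertices $w$ of $G^\circ$ to $U$ that form a forest, and put $u_w=S_{\tau_w}$. For $w\ne v_0$ we have $u_w^*u_w=P_w$ and $u_wu_w^*\le q$. The projection of a sink is a finite sum of projections $Q_e$ equivalent to such $P_w$. The projection $p-d-d'\le1-P_{v_0}$ commutes with all $P_w$ and $Q_e$, so (b) follows.

For each edge $e\ne e_0$ of $G^\circ$ put $x_e=u_{r(e)}S_eu_{s(e)}^*\in qAq$. The corner $qAq$ is the closed span of $R_0$ and the elements $S_\mu S_\nu^*$, where $\mu,\nu$ start at a common vertex $w\ne v_0$, end in $U$ and avoid $e_0$. For such $\mu$, the element $S_\mu u_w^*$ is a product of $x_e$'s, or is $P_w$.

Let $D$ be the commutative $C^*$-algebra generated by all $qS_\mu S_\mu^*$. It is generated by countably many projections, hence by one self-adjoint element. If $e$ belongs to the forest, then $x_e\in D$. The other $x_e$, say $x_{e_1},x_{e_2},\dots$, have mutually orthogonal range projections in $D$, because $e$ is the last non-forest edge traversed by the path $\tau_{r(e)}e$. So $D$ and $\sum_j2^{-j}x_{e_j}$ generate $qAq$, which proves (c).
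\end{proof}

\begin{Pn}\label{oneloop}
Under the above assumptions there is $T\in A$ such that all dilations over $\{T\}$ are trivial.
\end{Pn}

\begin{proof}
Let $b_1,b_2,b_3$ be self-adjoint generators of $dAd$. Put $b=b_1+ib_2$, $b'=b_3+i(b_1^2+b_2^2+b_3^2)$ and $p_0=d+d'$. For small $\eps>0$ define
\begin{align*}
\Gamma&=1+\eps(tb+b^*t^*),\\
Y&=t+\tfrac34S'+\eps\Big(b^*+tb^*t^*+b't^*+SR_1+\sum_{j=1}^k(w_j+jz_j)\Big),\\
T&=\Gamma^{-1/2}Y\Gamma^{-1/2}.
\end{align*}
Direct multiplication gives
\begin{equation}\label{rel}
Yd=\Gamma t,\quad d'Y=t\Gamma,\quad d\Gamma d=d,\quad t^*\Gamma d=\eps b,\quad dYt=\eps b' .
\end{equation}
So $T\Gamma^{1/2}d=\Gamma^{1/2}t$ and $T^*\Gamma^{1/2}t=\Gamma^{1/2}d$. Thus the projection $\tilde d=\Gamma^{1/2}d\Gamma^{1/2}$ satisfies $T^*T\tilde d=\tilde d$. As $\eps\to0$ we have $T(1-\tilde d)\to\frac34S'$. Hence, for small $\eps$, $T$ is a contraction that in every representation is isometric exactly on the range of $\tilde d$.

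\smallskip
\emph{The corner $p_0Ap_0$.} Take a dilation over $\{T\}$ and let $W=\rho(\Gamma^{-1/2})J\pi(\Gamma^{1/2})$. Then $W^*\rho(\Gamma)W=\pi(\Gamma)$ and $W^*\rho(Y)W=\pi(Y)$. For $\xi\in\pi(d)H$, the operator $\pi(T)$ preserves the norm of $\eta=\pi(\Gamma^{1/2})\xi$. By \eqref{norm}, $\rho(T)J\eta=J\pi(T)\eta$, and so $J\eta\in\rho(\tilde d)K$. This means that
\[
W\xi\in\rho(d)K,\qquad\rho(t)W\xi=W\pi(t)\xi .
\]
By the last three identities of \eqref{rel}, $W$ restricts to an isometry $\pi(d)H\to\rho(d)K$ that gives a dilation over $\{b,b'\}$ for the algebra $dAd$. By \eqref{schwarz} applied to the $b_j$, this dilation is trivial. So $W|_{\pi(p_0)H}$ intertwines the actions of $p_0Ap_0$. Since $\Gamma\in p_0Ap_0+(1-p_0)$, we get $J=W$ on $\pi(p_0)H$. Therefore
\begin{equation}\label{inter}
\rho(a)J\xi=J\pi(a)\xi\qquad(a\in p_0Ap_0,\ \xi\in\pi(p_0)H).
\end{equation}

\smallskip
\emph{Generation.} Let $B=C^*(1,T)$. Apply \eqref{inter} to a unitary commuting with $\pi(T)$, and to its adjoint. Lemma \ref{gen} then gives $p_0Ap_0\subseteq B$. So $B$ contains $\Gamma$, $Y$, and
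\[
(1-p_0)Y(1-p_0)=\tfrac34S'+\eps\sum_jjz_j .
\]
If $\eps k<3/4$, functional calculus for the absolute value of this element puts $z_j$ and $1-p$ in $B$. Hence $B$ contains $S'$, $\eps w_j=z_jYd'$ and $\eps SR_1=(1-p)Yd'$. So $B$ contains $pAp$ and $S=SR_0+SR_1+S'$. Thus $B=A$.

\smallskip
\emph{The ideal generated by $p_0$.} For $\xi\in\pi(p_0)H$ and $a\in A$, applying \eqref{inter} to $p_0a^*ap_0$ gives $\|\rho(a)J\xi\|=\|\pi(a)\xi\|$. If $\rho(a)J\xi=J\pi(a)\xi$, then by \eqref{norm} the same holds with $Ta$ or $T^*a$ in place of $a$. By induction it holds for all words in $T,T^*$, and so for all $a\in A$. Thus $J$ intertwines $\pi$ and $\rho$ on $H_1=\overline{\rm span}\,\pi(Ap_0)H$.

\smallskip
\emph{The quotient.} On $H_0=H_1^\perp$ we have $\pi(p+R_2)=0$. So $N=\pi(S')|_{H_0}$ is unitary and $\pi(T)|_{H_0}=\frac34N$. The element $T_1=T-\frac34S'$ lies in $(p+R_2)Ap$, and $\|T_1-t\|\le1/8$ for small $\eps$. For $\zeta\in\TT$ we have $2\re(\zeta t)\le p$. Expanding $|S'^*-\zeta(1-p)|^2\ge0$ gives $2\re(\zeta S')\le2(1-p)-R_2$. Hence
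\[
\tfrac32-2\re(\zeta T)\ge\tfrac14(p+R_2).
\]
Applying $\phi$, we obtain $\|\rho(p+R_2)J\xi\|^2\le3\|(N-\bar\zeta)\xi\|^2$ for $\xi\in H_0$. By Lemma \ref{putnam}, $\rho(p+R_2)JH_0=0$. So $\rho(T)J\xi$ and $\rho(T^*)J\xi$ have norm at most $\frac34\|\xi\|$. By \eqref{norm} they equal $J\pi(T)\xi$ and $J\pi(T^*)\xi$. Thus $T\in\cM$, and the dilation is trivial.
\end{proof}

We can now determine the size of the smallest hyperrigid set for every graph.

\begin{Tm}\label{B}
Let $G$ be a countable directed graph and $A=\cO(G)$. The following are equivalent:
\begin{enumerate}[(i)]
\item $A$ has a hyperrigid generating set consisting of one element;
\item the character space of $\tilde A$ embeds in $\TT$;
\item either $G$ has no terminal loop, or $G$ has finitely many vertices, exactly one terminal loop, and every sink receives a finite nonzero number of edges.
\end{enumerate}
If these conditions fail, the least cardinality of a hyperrigid generating set is two.
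\end{Tm}

\begin{proof}
(i)$\Rightarrow$(ii). Let $\{T\}$ be hyperrigid. By Proposition \ref{HR}, a character $\chi$ of $\tilde A$ is the only state that takes the value $\chi(T)$ at $T$. Since characters are pure, $\chi\mapsto\chi(T)$ embeds the character space in the set of extreme points of the compact convex set $\{\omega(T):\omega\text{ a state}\}\subseteq\mathbb C$. These extreme points either number at most two or lie on a simple closed curve.

(ii)$\Rightarrow$(iii). A terminal loop gives a circle of characters. No proper subset of $\TT$ is a circle, so there can be no further character. A second terminal loop would give one. So would a sink receiving no edges or infinitely many, and so would the absence of a unit.

(iii)$\Rightarrow$(i). Propositions \ref{noloop} and \ref{oneloop} give $T\in\tilde A$ over which all dilations are trivial, and $C^*(1,T)=\tilde A$ by Lemma \ref{gen}. Add a scalar to $T$, so that it lies in $A$ if $A$ is nonunital and is invertible if $A$ is unital. Then $C^*(T)=A$, and $\{T\}$ is hyperrigid by Proposition \ref{HR}.

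Finally, by \cite{CGW}, the algebra of every countable graph is generated by a single element $T$. By \eqref{schwarz}, all dilations over $\{T,\,T^*T+TT^*\}$ are trivial, so this pair is hyperrigid.
\end{proof}

\end{document}
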